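\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Monomial hyperovals in planes of square order\\ and Niho bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
Glynn's conjecture on monomial hyperovals is proved for infinitely many planes $PG(2,2^m)$,
including all those with $m=2^a$ or $m=3\cdot 2^a$. The proof rests on a classification of
o-monomials with Niho exponents.
\end{abstract}

\section{Introduction}

The study of bent functions goes back to Rothaus \cite{Rothaus} and Dillon \cite{Dillon}.
Niho bent functions \cite{Dobbertin} are the ones that restrict to a linear function on every member of
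a Desarguesian spread. Carlet and Mesnager \cite{CM} found that they come from o-polynomials, and hence
from hyperovals of $PG(2,q)$, $q=2^m$. Abdukhalikov \cite{Ab} described the equivalence classes of
Niho bent functions that belong to each known hyperoval. To make such a description complete one has
to classify the hyperovals themselves.

This problem is open even for monomial hyperovals, whose o-polynomial is a power $t^k$. Up to
equivalence, the known exponents are $2^r$ with $\gcd(r,m)=1$, which give the translation hyperovals,
and for odd $m$ also
$$6,\qquad 3\cdot 2^{(m+1)/2}+4,\qquad 2^{(m+1)/2}+2^g \quad (4g\equiv 1 \bmod m),$$
which give the hyperovals of Segre and Glynn. In 1983 Glynn \cite{Glynn83} conjectured that there are no
others. For even $m$ the conjecture says that every monomial hyperoval is a translation hyperoval.
The same classification governs the cyclic difference sets of Maschietti \cite{Mas}, and
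K\"olsch and Kyureghyan \cite{KK} showed that it is equivalent to the classification of 2-to-1 binomials.

The conjecture was verified by computer for $m\le 30$ (see \cite{Glynn89} and the account in \cite{CS}).
The published results for general $m$ put a restriction on the exponent. Cherowitzo and Storme \cite{ChS}
treated exponents with two nonzero binary digits, and Vis \cite{Vis} those with three.
Hernando and McGuire \cite{HM} and Zieve \cite{Zieve} treated exponents that are small compared with $q$,
and Caullery and Schmidt \cite{CS} classified all o-polynomials of degree less than $\frac12 q^{1/4}$.
To our knowledge, the full list of monomial hyperovals has so far been known in only finitely many planes.

In this paper we obtain it for infinitely many planes, with no restriction on the exponent.
We prove that if a monomial hyperoval of $PG(2,Q^2)$, $Q\ge4$, meets the coordinate subplane $PG(2,Q)$ in a translation
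hyperoval, then it is itself a translation hyperoval. This amounts to finding all o-monomials with
Niho exponents (Theorem \ref{thm:niho}). It follows that Glynn's conjecture passes from an even $m$ to $2m$.
In particular, it is true for all $m=2^a$ and $m=3\cdot 2^a$, and the proof of this uses no computer.
Together with the computation mentioned above, we obtain the conjecture for every even $m$ whose odd part is
at most $15$ (Theorem \ref{thm:main}). We do not settle the conjecture for the other values of $m$.

Our tool is Glynn's criterion \cite{Glynn83}, which excludes an exponent as soon as one finds a suitable test
integer. The same criterion underlies the work in \cite{ChS,Vis}. Power sum tests were combined with restriction to a
subfield by Coulter \cite{Coulter} and by Coulter and Lazebnik \cite{CL}, for planar monomials over $\F_{p^2}$
and $\F_{p^4}$. Here we construct test integers which show that the residues of both $k$ and $1/k$ modulo $Q+1$ have
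small odd parts. Since the product of these residues is $1$, they must be powers of two up to sign, and a last
construction removes the unwanted powers.

Section \ref{prelim} collects the facts on monomial hyperovals that we need. Section \ref{niho} contains the
test integers and the classification of o-monomials with Niho exponents. In Section \ref{towers} we deduce the
results on Glynn's conjecture and on Niho bent functions.

\section{Preliminaries and notation}
\label{prelim}

\subsection{Monomial hyperovals}

Let $F=\F_q$, where $q=2^m\ge 4$. A \emph{hyperoval} of $PG(2,q)$ is a set of $q+2$ points with no three on a line.
Every line meets it in $0$ or $2$ points. An integer $k$ with $1\le k\le q-2$ is an \emph{o-exponent} for $q$ if
$$\mathcal D(t^k)=\{(t:t^k:1)\mid t\in F\}\cup\{(1:0:0),(0:1:0)\}$$
is a hyperoval. A hyperoval equivalent to some $\mathcal D(t^k)$ is called \emph{monomial}. Exponents are always read
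modulo $q-1$.

Let $k$ be an o-exponent. Looking at the lines through $(1:0:0)$ and through $(0:0:1)$, we see that $k$ and $k-1$
are prime to $q-1$. The permutations of the three coordinates give the o-exponents
$$k,\quad \frac1k,\quad 1-k,\quad \frac1{1-k},\quad \frac{k}{k-1},\quad \frac{k-1}{k},$$
which we call the \emph{forms} of $k$. They define equivalent hyperovals \cite{Hir}. We say that $k$ is of
\emph{translation type} if one of its forms is a power $2^r$. In that case $\gcd(r,m)=1$, because $2^r-1$ is prime to $q-1$.

If $\F_Q$ is a subfield of $F$ and $Q\ge4$, then the points of $\mathcal D(t^k)$ in $PG(2,Q)$ form a hyperoval.
So the residue of $k$ modulo $Q-1$ is an o-exponent for $Q$. This reduction commutes with taking forms.
When $q=Q^2$, an exponent that is congruent to a power of $2$ modulo $Q-1$ is called a \emph{Niho exponent}.

\subsection{Binary digits and Glynn's criterion}

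We write $v(x)$ for the $2$-adic valuation of a nonzero integer $x$. Digit $j$ of an integer is the coefficient of $2^j$ in its
$2$-adic expansion. Thus all digits of $-1$ are equal to $1$. For integers $y\ge0$ and $w$ we write $y\preceq w$ if $w$ has
digit $1$ wherever $y$ has digit $1$. If $y<2^j$, this depends only on $w$ modulo $2^j$.

We need one half of Glynn's criterion \cite{Glynn83}, and we include its short proof.

\begin{lemma}
\label{lem:glynn}
Let $k$ be an o-exponent for $q$, let $0<y<q-1$, and let $w$ be the least positive residue of $ky$ modulo $q-1$.
Then $y\not\preceq w$. In particular, $k$ is even.
\end{lemma}

\begin{proof}
Suppose that $y\preceq w$ and put $x=q-1-w$. Then $0<x<q-1$, and $x$ and $y$ have no common nonzero digit.
So $x+y\le q-1$, and $\binom{x+y}{x}$ is odd by Lucas' theorem. For $c\in F^*$ the map $t\mapsto t^k+ct$ takes each of its values
exactly twice. Therefore
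$$0=\sum_{c\in F^*}c^{-x}\sum_{t\in F}(t^k+ct)^{x+y}=\binom{x+y}{x}\sum_{t\in F}t^{ky+x}=1,$$
since $q-1$ divides $ky+x$. This is a contradiction. The last assertion is the case $y=1$.
\end{proof}

\section{O-monomials with Niho exponents}
\label{niho}

In this section $Q=2^h$, $h\ge 2$, and $k$ is an o-exponent for $q=Q^2$ with $k\equiv 2^r \pmod{Q-1}$.
Here $1\le r\le h-1$ and $\gcd(r,h)=1$. We put $\sigma=2^r$ and write
\begin{equation}
\label{eq:k}
k=\sigma+(Q-1)b,\qquad 0\le b\le Q .
\end{equation}
The number $b$ is even, because $k$ is even. The values $b=0$ and $b=\sigma$ give $k=2^r$ and $k=2^{r+h}$.

\subsection{Witnesses}

For a pair $(y_0,y_1)$ of distinct integers in $[0,Q-1]$ we define
$$V=y_0-y_1,\qquad A=\sigma y_0-bV,\qquad B=\sigma y_1+bV,\qquad \eta=\frac{\sigma(y_0+y_1)}{Q-1}=\frac{A+B}{Q-1},$$
$$n_0=\left\lfloor\frac{B+\eta}{Q+1}\right\rfloor,\qquad n_1=\left\lfloor\frac{A+\eta}{Q+1}\right\rfloor,\qquad
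W_0=A+n_0,\qquad W_1=B+n_1 .$$
We call the pair a \emph{witness} if $y_0\preceq W_0$ and $y_1\preceq W_1$.

\begin{lemma}
\label{lem:witness}
There is no witness. This remains true if $b$ is replaced in the definitions by any integer congruent to it modulo $Q+1$.
\end{lemma}

\begin{proof}
Let $N=Q^2-1$ and $y=y_0+Qy_1$, so that $0<y<N$. Such a change of $b$ does not alter $k$ modulo $N$.
Since $(Q-1)y\equiv(Q-1)V \pmod N$, we have $ky\equiv A+QB\pmod N$.
Let $w=w_0+Qw_1$, $0\le w_0,w_1<Q$, be the least positive residue of $ky$. From $A+QB=(Q-1)(B+\eta)$ we get
$w=A+QB-n_0N$. Hence $w_0\equiv W_0\pmod Q$. Multiplication by $Q$ modulo $N$ interchanges $A$ with $B$ and $w_0$ with $w_1$, so
$w_1\equiv W_1\pmod Q$ as well. A witness would give $y\preceq w$, contrary to Lemma \ref{lem:glynn}.
\end{proof}

The following two rules will usually determine $n_0$ and $n_1$.

\begin{enumerate}
\item[(R1)] If $\eta<1$, then $n_0=\lfloor B/(Q+1)\rfloor$, $n_1=\lfloor A/(Q+1)\rfloor$ and $n_0+n_1\in\{-1,0\}$.
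\item[(R2)] If $-Q\le A\le-2$ and $0<B<2Q$, then $n_0\in\{0,1\}$ and $n_1=-1$.
\end{enumerate}
For (R1), note that $A$ and $B$ are integers, and that the two fractions defining $n_0$ and $n_1$ have sum $\eta$.
For (R2), note that its hypotheses give $0<\eta<2$.

\subsection{Restrictions for arbitrary $r$}

\begin{lemma}
\label{lem:small}
If $b\ne0$ and $t=v(b)<r$, then $b<2^t\sigma$.
\end{lemma}

\begin{proof}
Otherwise $b>2^t\sigma$. Take $(y_0,y_1)=(2^t,2^t-1)$. Then
$$-Q\le A=2^t\sigma-b\le-2,\qquad 0<B=(2^t-1)\sigma+b<2Q,$$
so (R2) applies. Since $v(A)=t\ge1$, digit $t$ of $W_0$ is $1$. Also $W_1=B-1\equiv-1\pmod{2^t}$. Thus the pair is a witness.
\end{proof}

The next lemma excludes certain exponents that are congruent to $-2^i$ modulo $Q+1$.

\begin{lemma}
\label{lem:power}
If $2\le r<i\le h-2$, then $b\ne 2^{r-1}+2^{i-1}$.
\end{lemma}

\begin{proof}
Suppose that $b=2^{r-1}+2^{i-1}$. Put
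$$T=r-1,\qquad E=h-r+1,\qquad G=h-i+1 .$$
Then $T\ge 1$, $3\le G<E$ and $Q=2^{T+E}$. If $T=1$ and $E=G+1$, then $k=4+6(Q-1)\equiv1\pmod 3$. This is impossible, as $k-1$ is
prime to $Q^2-1$.

In all other cases there are integers $T=\lambda_0>\lambda_1>\dots>\lambda_s=0$ with the following properties.
\begin{enumerate}
\item[(i)] The first gap $d=\lambda_0-\lambda_1$ is equal to $E$ or lies in $[1,G]$, and $d\ge2$ if $E=G+1$.
Every other gap $\lambda_{j-1}-\lambda_j$ is $G$ or $E$.
\item[(ii)] Two nonconsecutive terms never differ by exactly $E$.
\end{enumerate}
Indeed, if $E\ge G+2$, we write the remainder of $T$ modulo $E$, when it is nonzero, as $d+G+\dots+G$ with $1\le d\le G$.
We take these as the first gaps, and let all further gaps be $E$.
If $E=G+1$, then $T\ge2$. We take $d\in[2,G+1]$ with $d\equiv T\pmod G$, and let all further gaps be $G$.

Take $y_0=2^T$ and $y_1=\sum_{j=1}^s2^{\lambda_j}$. We have
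$$A=2^T(y_0+y_1)-2^{i-1}V,\qquad B=2^T(y_0+y_1)+2^{i-1}V .$$
As $y_1$ is odd and $i-1>T$, it follows that $v(A)=v(B)=T$. From $r<i\le h-2$ we get $0<B\le 2^TQ/4$ and $0<\eta<2^{T-1}$.
Hence $0\le n_0<2^T$, and so $y_0\preceq W_0$.

Now let
$$Z=A/Q=2^{-E}(y_0+y_1)-2^{-G}(y_0-y_1).$$
We have $0<\eta-Z<2^{T-1}+2^{T-G}<2^T$. So the difference
$$\frac{A+\eta}{Q+1}-Z=\frac{\eta-Z}{Q+1}$$
lies between $0$ and $2^{-E}$. Since $Z$ is an integer multiple of $2^{-E}$, we get $n_1=\lfloor Z\rfloor$, and
$W_1\equiv\lfloor Z\rfloor \pmod{2^T}$. It remains to show that, for each $\lambda\in\{\lambda_1,\dots,\lambda_s\}$, the number
\begin{equation}
\label{eq:Z}
2^{-\lambda}Z=\sum_{j=0}^s2^{\lambda_j-\lambda-E}-2^{T-\lambda-G}+\sum_{j=1}^s2^{\lambda_j-\lambda-G}
\end{equation}
has odd integer part.

Suppose first that the gap just above $\lambda$ is $G$ or $E$. By (i) and (ii), exactly one term of (\ref{eq:Z}) is $\pm1$.
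Every other term is an even integer or a positive number less than $1$. All gaps after the first are at least $3$.
So the terms less than $1$ contribute less than $\frac12+\frac14\cdot\frac87=\frac{11}{14}$ to the first sum, and less than
$\frac87\cdot2^{-G}\le\frac17$ to the last sum. Their total is less than $1$, and the integer part is odd.

Otherwise $\lambda=\lambda_1$ and $d<G$. Then $Z>-2^{T-G}>-2^{\lambda}$. Put $\theta=y_1/y_0$, so that $\theta<\frac87\cdot 2^{-d}$.
The inequality $Z<0$ is equivalent to $2^{G-E}(1+\theta)<1-\theta$. This holds if $d\ge2$, because then $\theta<\frac27$.
It also holds if $d=1$, because then $\theta<\frac47$ and $E\ge G+2$. So the integer part of (\ref{eq:Z}) is $-1$.

Thus $(y_0,y_1)$ is a witness, a contradiction.
\end{proof}

\begin{example}
Let $h=9$, $r=5$ and $i=7$, so that $b=80$ and $k=40912$. The proof gives $(\lambda_0,\lambda_1,\lambda_2)=(4,3,0)$ and
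$y=16+9Q$. Indeed $ky\equiv465+335Q\pmod{2^{18}-1}$, and we have $16\preceq465$ and $9\preceq335$.
\end{example}

\subsection{Restrictions for $2r<h$}

Throughout this subsection we assume that $2r<h$, that is, $Q\ge2\sigma^2$. We also assume that $b\ne0$.
Our aim is to deal with the case $v(b)\ge r$, which Lemma \ref{lem:small} does not cover.

\begin{lemma}
\label{lem:equal}
If $v(b)=r$, then $b=\sigma$.
\end{lemma}

\begin{proof}
Suppose that $b=\sigma b_1$ with $b_1\ge3$ odd. Let $V$ be the least positive odd integer with $b_1V>\sigma$. Then $V\le\sigma-1$.
Take $(y_0,y_1)=(\sigma,\sigma-V)$, so that $A=-\sigma(b_1V-\sigma)$ and $v(A)=r$.
If $V=1$, then $-A<b\le Q$. If $V\ge3$, then $b_1(V-2)<\sigma$, and so $-A<2\sigma b_1<2\sigma^2\le Q$.
In both cases $0<B=\sigma(y_0+y_1)-A<2Q$. By (R2), digit $r$ of $W_0$ is $1$ and $W_1=B-1\equiv-1\pmod\sigma$.
The pair is a witness.
\end{proof}

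From now on we put $u=Q+1-b$.

\begin{lemma}
\label{lem:ends}
If $v(b)>r$, then $b(\sigma+1)\le Q$ or $u(\sigma+1)\le Q+1$.
\end{lemma}

\begin{proof}
For odd $V$ with $3\le V\le\sigma+1$ take $(y_0,y_1)=(\sigma+1,\sigma+1-V)$. Then $\eta\le\sigma(2\sigma-1)/(Q-1)<1$, so (R1) applies. We have
$$B=(b-\sigma)V+\sigma(\sigma+1),\qquad W_0\equiv\sigma+n_0 \pmod{2\sigma},\qquad W_1\equiv n_1\pmod\sigma .$$
If $n_0$ is $1$ or $V-2$, then $n_0$ is odd and less than $\sigma$, so $y_0\preceq W_0$. Note that $y_1$ is even and less than $\sigma$.
If $n_0=1$, then $n_1\in\{-2,-1\}$. If $n_0=V-2$, then $n_1$ is congruent to $y_1$ or $y_1+1$ modulo $\sigma$.
In both cases $y_1\preceq W_1$. Therefore $n_0\notin\{1,V-2\}$ for all these $V$.

Let $b\le Q/2$. At $V=3$ we have $B=3b+\sigma^2-2\sigma<2Q$. When $V$ increases by $2$, the number $B$ increases by $2(b-\sigma)<Q$.
Since $n_0\neq1$, it never lies in $[Q+1,2Q+1]$. Hence its last value $b(\sigma+1)$ is at most $Q$.

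Let $b>Q/2$. Both $b$ and $Q/2$ are multiples of $2\sigma$, so $u\le Q/2-2\sigma+1$. Consider
$$B'=(Q+1)V-B=(u+\sigma)V-\sigma(\sigma+1).$$
At $V=3$ we have $B'\le3u<2Q$, and the increments of $B'$ are $2(u+\sigma)\le Q$.
Since $n_0\ne V-2$, the number $B'$ never lies in $[Q+2,2Q+2]$. Hence its last value $u(\sigma+1)$ is at most $Q+1$.
\end{proof}

\begin{lemma}
\label{lem:left}
If $v(b)>r$, then $b(\sigma+1)>Q$.
\end{lemma}

\begin{proof}
Put $c_p=1+\sigma+\dots+\sigma^{p-1}$, $j=v(b)$ and $s=\lceil j/r\rceil\ge2$. Then $c_s<2\sigma^{s-1}\le2^j\le\sigma^s$.
Suppose that $bc_2\le Q$.

Assume first that $bc_s\le Q$. Take $(y_0,y_1)=(2^j,2^j-c_s)$, so that $V=c_s$. Since $bc_s\ge2^j(\sigma+1)$, we have
$$-Q\le A=2^j\sigma-bc_s\le-2,\qquad 0<B<2^j\sigma+bc_s<2Q .$$
We apply (R2). As $v(A)=j$, digit $j$ of $W_0$ is $1$. Moreover,
$$W_1=B-1\equiv-\sigma c_s-1=-c_s-\sigma^s\equiv y_1\pmod{2^j}.$$
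So the pair is a witness.

Hence there is a $p$ with $2\le p<s$ and $bc_p\le Q<bc_{p+1}$. Here $pr<j$. The number $b\sigma^{p-1}$ is a positive multiple of
$2\sigma^{p+1}$ and is less than $Q$. Since $Q$ is a power of $2$, this gives
$$b\sigma^{p-1}\le Q-2\sigma^{p+1},\qquad Q\ge4\sigma^{p+1}.$$
For $(p-1)r\le d\le pr$ take $(y_0,y_1)=(c_{p+1},\sigma^p-2^d)$. Then $\eta<3\sigma^{p+1}/(Q-1)<1$ and
$$B=(b-\sigma)2^d+bc_p+\sigma^{p+1}.$$
For $d=(p-1)r$ we have $B<2Q$, and for $d=pr$ we have $B=bc_{p+1}>Q$. When $d$ increases by $1$, the number $B$ less than doubles.
So we can choose $d$ with $Q<B<2Q$. By (R1), $n_0=1$ and $n_1\in\{-2,-1\}$. Thus
$$W_0\equiv\sigma c_{p+1}+1=c_{p+2}\pmod{2^j},\qquad W_1\equiv n_1\pmod{\sigma^p}.$$
Now $y_0<2^j$ and $y_0\preceq c_{p+2}$, while $y_1$ is even and less than $\sigma^p$. Again the pair is a witness.
\end{proof}

\begin{lemma}
\label{lem:right}
If $v(b)>r$ and $u(\sigma+1)\le Q+1$, then either $u=1$, or $\sigma=2$ and $3u=Q-1$.
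\end{lemma}

\begin{proof}
We replace $b$ by $-u$ in the definition of a witness, so that
$$A=\sigma y_0+uV,\qquad B=\sigma y_1-uV .$$
Suppose that $u>1$, and let $j=v(u-1)$. Since $u-1=Q-b$, we have $j>r$.

\medskip\noindent\emph{Step 1: a bound for $u$.}
For $r\le d<j$ take $(y_0,y_1)=(1+2^d,0)$. Then
$$n_0=\lfloor-\delta(1+2^d)\rfloor,\qquad\text{where }\ \delta=\frac{u-\sigma/(Q-1)}{Q+1}.$$
If $n_0=-2$, then $W_0\equiv(\sigma-1)+2^d+2^d\sigma\pmod{2^j}$, and the pair is a witness. So $\delta(1+2^d)$ never lies in $(1,2]$.
It is less than $1$ for $d=r$, and it less than doubles at each step. Hence $\delta(1+2^{j-1})\le1$.
Since $\delta(Q+1)>u-1$, we get $(u-1)2^{j-1}<Q$. The left side is a positive multiple of $2^{2j-1}$, and therefore
\begin{equation}
\label{eq:u}
(u-1)2^{j-1}\le Q-2^{2j-1},\qquad Q\ge2^{2j}.
\end{equation}

\noindent\emph{Step 2: $j=r+1$.}
Suppose that $j\ge r+2$. Take $(y_0,y_1)=(2^j,2^{j-1}+1)$, so that $V=2^{j-1}-1$. By (\ref{eq:u}) we have $\eta<1$ and
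$$0<A=\big(2^j\sigma+(u-1)V\big)+V<2^{2j-2}+(Q-2^{2j-1})+2^{j-1}<Q .$$
So $n_1=0$ and $n_0\in\{-1,0\}$. The number in large brackets has valuation $j$, and $0\le V+n_0<2^j$. Hence digit $j$ of $W_0$ is $1$.
Also $W_1=B\equiv2^{j-1}+\sigma+1\pmod{2^j}$. The pair is a witness, a contradiction.

\medskip\noindent\emph{Step 3: $u$ is close to $Q/(\sigma+1)$.}
We now have $u=1+2\sigma z$ with $z$ odd, and $Q\ge4\sigma^2$. Take $(y_0,y_1)=(2\sigma,\sigma-1)$. Then $\eta<1$ and
$$A=2\sigma M+\sigma+1,\qquad\text{where } M=(\sigma+1)z+\sigma \text{ is odd}.$$
If $2\sigma M<Q$, then $A<Q$, so $n_1=0$ and $n_0\in\{-1,0\}$. In this case digit $r+1$ of $W_0$ is $1$ and $W_1=B\equiv-1\pmod\sigma$,
which gives a witness. Hence $Q/(2\sigma)\le M$, and the inequality is strict because $Q/(2\sigma)$ is even.
Together with $u(\sigma+1)\le Q+1$ this yields
\begin{equation}
\label{eq:z}
2\sigma(\sigma+1)z<Q\le2\sigma\big((\sigma+1)z+\sigma-1\big).
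\end{equation}
If $\sigma=2$, then (\ref{eq:z}) says that $Q=12z+4$, that is, $3u=Q-1$.

\medskip\noindent\emph{Step 4: $\sigma\ge4$ is impossible.}
We find a witness with $y_0=4\sigma+1$ in each of three cases.

Let $z=1$. Then $Q=4\sigma^2$ by (\ref{eq:z}). For $y_1=\sigma$ we have
$$A=10\sigma^2+6\sigma+1,\qquad B=-5\sigma^2-5\sigma-1,\qquad 0<\eta<2 .$$
So $n_0=-2$ and $n_1=2$. Then $W_0\equiv6\sigma-1\pmod{8\sigma}$ and $W_1\equiv\sigma+1\pmod{2\sigma}$, as required.

Let $z\equiv1\pmod4$ and $z\ge5$. Take $y_1=0$. Then $\eta<1$ and $-B=u(4\sigma+1)<4(Q+1)$. By (\ref{eq:z}),
$$-B-3Q\ge2\sigma(\sigma-2)z-6\sigma^2+10\sigma+1\ge4\sigma^2-10\sigma+1>3 .$$
So $n_0=-4$, and $W_0=(\sigma+u)(4\sigma+1)-4\equiv7\sigma-3\pmod{8\sigma}$. Hence $y_0\preceq W_0$.

Let $z\equiv3\pmod4$. Take $y_1=2\sigma+2$, so that $V=2\sigma-1$. Since $Q>6\sigma^2+6\sigma$, we have $\eta<1$. Further,
$$-B=4\sigma^2z-2\sigma z-2\sigma^2-1<uV<2(Q+1).$$
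If $z=3$, then $Q=8\sigma^2$ by (\ref{eq:z}), and $-B-Q=2\sigma^2-6\sigma-1>1$. If $z\ge7$, then (\ref{eq:z}) gives
$$-B-Q\ge2\sigma(\sigma-2)z-4\sigma^2+2\sigma-1\ge10\sigma^2-26\sigma-1>1 .$$
So $n_0=-2$ and $n_1\in\{1,2\}$. Then
$$W_0\equiv3\sigma-2\sigma z-3\equiv5\sigma-3\pmod{8\sigma},\qquad W_1\equiv2\sigma+1+n_1\pmod{4\sigma}.$$
Hence $y_0\preceq W_0$ and $y_1\preceq W_1$, which finishes the proof.
\end{proof}

Lemmas \ref{lem:equal}--\ref{lem:right} combine to give the following statement.

\begin{proposition}
\label{prop:b}
Let $2r<h$ and $b\notin\{0,\sigma\}$. Then $v(b)<r$, or $b=Q$, or $r=1$ and $3b=2Q+4$.
\end{proposition}

\subsection{The classification}

\begin{theorem}
\label{thm:niho}
Let $Q=2^h\ge4$, and let $k$ be an o-exponent for $Q^2$ with $k\equiv2^r\pmod{Q-1}$, $1\le r\le h-1$.
Then one of the following holds modulo $Q^2-1$:
\begin{enumerate}
\item $k\equiv2^r$ or $k\equiv2^{r+h}$;
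\item $r=1$ and $k\equiv1/(1-2^{h-1})$;
\item $r=h-1$ and $k\equiv1-2^{h-1}$.
\end{enumerate}
In particular, $k$ is of translation type.
\end{theorem}

\begin{proof}
Passing from $k$ to $1/k$ replaces $r$ by $h-r$ and preserves the list. So we may assume that $2r\le h$.
If $h=2$, then $b\in\{0,2,4\}$ and $k\in\{2,8,14\}$, and these values are in the list. Let $h\ge3$. Then $2r<h$, because $\gcd(r,h)=1$.
Note that (\ref{eq:k}) gives
$$k\equiv\sigma-2b\pmod{Q+1}.$$

\noindent\emph{The case $r=1$.}
Since $b$ is even, Proposition \ref{prop:b} shows that $b\in\{0,2,Q\}$ or $3b=2Q+4$. In these four cases, respectively,
\begin{equation}
\label{eq:four}
3k\equiv6,\ -6,\ 12,\ 2\pmod{Q+1}.
\end{equation}
The first two cases are item 1. In the fourth case $k(2-Q)\equiv2$ holds both modulo $Q-1$ and modulo $Q+1$, which is item 2.
In the third case $k\equiv4\pmod{Q+1}$. Then the o-exponent $k^*=k/(k-1)$ satisfies $k^*\equiv2\pmod{Q-1}$ and $3k^*\equiv4\pmod{Q+1}$.
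But (\ref{eq:four}) applies to $k^*$ too, so $Q+1$ divides $2$, $10$ or $8$. This is impossible for $Q\ge8$.

\medskip\noindent\emph{The case $r\ge2$.}
Suppose that $b\notin\{0,\sigma\}$. By Proposition \ref{prop:b}, either $t=v(b)<r$ or $b=Q$. Put $\kappa=\sigma-2b$ in the first case, and
$\kappa=\sigma+2$ in the second. Then $\kappa\equiv k\pmod{Q+1}$, so $\kappa\neq0$. Write $|\kappa|=2^i\nu$ with $\nu$ odd.
In the first case Lemma \ref{lem:small} gives $|\kappa|<\sigma(2^{t+1}-1)$. So there are three possibilities:
\begin{enumerate}
\item[(a)] $t\le r-2$, and then $2\le i=t+1<r$ and $\nu<\sigma(1-2^{-i})$;
\item[(b)] $t=r-1$, and then $r<i<2r$ and $\nu<\sigma/2$;
\item[(c)] $b=Q$, and then $i=1$ and $3\le\nu=\sigma/2+1\le3\sigma/4$.
\end{enumerate}
In all of them
\begin{equation}
\label{eq:nu}
\nu\le\sigma(1-2^{-i-1}),\qquad\text{and}\quad\nu<\sigma/2\ \text{ if }\ i>r .
\end{equation}

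Now consider the inverse exponent. Let $e=h-r$ and $\tau=2^e$, so that $\tau\ge2\sigma$ and $\sigma\tau=Q$. Write
$1/k=\tau+(Q-1)b'$ as in (\ref{eq:k}). Here $b'\ne0$, because $k$ is not a power of $2$.
Put $\kappa'=\tau-2b'$ and $|\kappa'|=2^{i'}\nu'$ with $\nu'$ odd. Since $\kappa'$ is even and $0<|\kappa'|<2Q$, we have $1\le i'\le h$.
If $v(b')<e$, then Lemma \ref{lem:small}, applied to $1/k$, gives the analogues of (a) and (b).
If $v(b')\ge e$, then $i'=e$ and $\nu'=2b'/\tau-1<2\sigma\le\tau$. So in every case
\begin{equation}
\label{eq:nuprime}
\nu'<\tau,\qquad\text{and}\quad\nu'<\tau/2\ \text{ if }\ i'>e .
\end{equation}

We have $\kappa\kappa'\equiv1$ and $2^h\equiv-1$ modulo $Q+1$. Therefore $\nu\nu'\equiv\pm2^s\pmod{Q+1}$, where $0\le s<h$ and
$s\equiv-i-i'\pmod h$. As $0<\nu\nu'<Q$, either $\nu\nu'=2^s$ or $\nu\nu'=Q+1-2^s$.
The second possibility is excluded by (\ref{eq:nu}) and (\ref{eq:nuprime}). Indeed, if $i+i'\le h$, then $s=h-i-i'$ and
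$$\nu\nu'<Q(1-2^{-i-1})\le Q-2^s .$$
If $i+i'>h$, then $i>r$ or $i'>e$, and $\nu\nu'<Q/2\le Q-2^s$.

Hence $\nu\nu'=2^s$. Since $\nu\nu'$ is odd, we get $\nu=\nu'=1$ and $s=0$. This rules out (c).
So $2\le i\le2r-1\le h-2$ and $i\ne r$, and $s=0$ means that $i+i'=h$.
If $i>r$, then $\kappa=-2^i$, because $\kappa<\sigma$. Thus $b=2^{r-1}+2^{i-1}$, contrary to Lemma \ref{lem:power}.
If $i<r$, then $e<i'\le h-2$, and in the same way $b'=2^{e-1}+2^{i'-1}$. This contradicts Lemma \ref{lem:power} for $1/k$.
Therefore $b\in\{0,\sigma\}$, which is item 1.
\end{proof}

\section{Monomial hyperovals and their Niho bent functions}
\label{towers}

\subsection{Glynn's conjecture}

\begin{theorem}
\label{thm:lift}
Let $Q\ge4$ be a power of $2$, and let $k$ be an o-exponent for $Q^2$. If the residue of $k$ modulo $Q-1$ is of translation type for $Q$,
then $k$ is of translation type for $Q^2$.
\end{theorem}

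\begin{proof}
Some form of $k$ is congruent to a power of $2$ modulo $Q-1$. Apply Theorem \ref{thm:niho} to this form.
\end{proof}

\begin{corollary}
\label{cor:double}
If Glynn's conjecture holds for an even integer $m$, then it holds for $2m$. In particular, the least $m$ for which the conjecture
fails, if there is one, is not divisible by $4$.
\end{corollary}

\begin{proof}
For even $m$ the conjecture says that all o-exponents for $2^m$ are of translation type. By Theorem \ref{thm:lift}, the same is then true for $2^{2m}$.
\end{proof}

\begin{theorem}
\label{thm:main}
Every monomial hyperoval of $PG(2,2^m)$ is a translation hyperoval in each of the following cases:
\begin{enumerate}
\item $m=2^a$ with $a\ge1$, or $m=3\cdot2^a$ with $a\ge0$;
\item $m=2^am_0$ with $a\ge1$ and $m_0\in\{5,7,9,11,13,15\}$.
\end{enumerate}
Thus Glynn's conjecture holds for all these $m$.
\end{theorem}

\begin{proof}
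By Lemma \ref{lem:glynn}, o-exponents are even. So the only o-exponent for $q=4$ is $2$, and those for $q=8$ are among
$2$, $4\equiv1/2$ and $6\equiv1-2$. All of them are of translation type. Item 1 follows from Theorem \ref{thm:lift} by induction on $a$.

For $m=2m_0\le30$ the assertion is part of the computer classification of monomial hyperovals (\cite{Glynn89}, see also \cite{CS}).
Item 2 now follows from Corollary \ref{cor:double}.
\end{proof}

\subsection{Niho bent functions associated with monomial hyperovals}

Let $tr$ be the trace from $F$ to $\F_2$, and let $\varphi$ be Euler's function. For $1\le d\le q-2$ define a Boolean function on $F\times F$ by
$$f_d(x_1,x_2)=tr\big(x_1^{d}\,x_2^{q-d}\big).$$
Equivalence of bent functions means extended-affine equivalence.

\begin{corollary}
Let $m\ge3$ be as in Theorem \ref{thm:main}. Every Niho bent function in $2m$ variables that is associated with a monomial hyperoval
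is equivalent to one of the following $\frac32\varphi(m)-1$ functions:
\begin{enumerate}
\item $f_d$ with $d=2^r$, where $1\le r<m$ and $\gcd(r,m)=1$;
\item $f_d$ with $d\equiv(1-2^r)^{-1}\pmod{q-1}$, where $1<r<m/2$ and $\gcd(r,m)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} the hyperoval is equivalent to $\mathcal D(t^{2^r})$ with $\gcd(r,m)=1$. After inverting the exponent if necessary, we may assume that $r<m/2$.
By \cite[Sections 3, 4.1 and 4.2]{Ab}, the Niho bent functions associated with this hyperoval are represented by the functions $f_d$ with
$d=2^r$, with $d=2^{m-r}$ and, when $r>1$, with $d\equiv(1-2^r)^{-1}$.
\end{proof}

\section{Conclusion}

We classified the o-monomials with Niho exponents and showed that all of them define translation hyperovals.
This proves Glynn's conjecture for all $m=2^a$ and $m=3\cdot2^a$ and, with the known computations, for all even $m$ with odd part at most $15$.
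In these dimensions it also gives a complete list of the Niho bent functions that come from monomial hyperovals.
The conjecture remains open for odd $m$. To reduce it entirely to odd $m$, one would still have to show that the Segre and Glynn hyperovals of
$PG(2,Q)$, when they are not translation hyperovals, do not extend to monomial hyperovals of $PG(2,Q^2)$.

\end{document}
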